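\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Chaining functionals of convex hulls]{Chaining functionals of convex hulls\\ in uniformly smooth spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Hilbert space, passing to the convex hull increases the chaining functional $\gamma_2$ by at most a constant factor. Talagrand asked whether this persists in $2$-smooth Banach spaces, and whether its analogue for $\gamma_{p'}$ holds in spaces with smoothness of power type $p$. We answer both questions in the negative. We also decide the case of $L^p$, where the answer is positive for $1<p\le 2$ and negative for $p>2$. For $p>2$, the largest value of $\gamma_2$ on the convex hull of $N$ unit vectors of $\ell^p$ is $(\log N)^{1-1/p+o(1)}$. The counterexamples resemble a block construction of Nishry and Paquette for Gaussian analytic functions.
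\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Chaining bounds the supremum of a random process by approximating its index set on all scales at once. The quality of the approximation is measured by Talagrand's functionals. Call a sequence $(C_n)_{n\ge0}$ of nonempty subsets of a real Banach space $X$ \emph{admissible} if $|C_0|=1$ and $|C_n|\le 2^{2^n}$. For $T\subset X$ and $1\le\alpha<\infty$, put
\begin{equation}\label{eq:gamma}
\gamma_\alpha(T)=\inf\,\sup_{t\in T}\sum_{n\ge0}2^{n/\alpha}d(t,C_n),
\end{equation}
where the infimum runs over admissible sequences. Up to a factor depending on $\alpha$, this agrees with the definition by partitions in \cite{Tal}.

The supremum of a linear process does not change when $T$ is replaced by its convex hull. The majorizing measure theorem therefore has a purely geometric consequence.

\begin{exttheorem}[{\cite[Sections 2.10 and 2.11]{Tal}}]\label{thm:hilbert}
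There is an absolute constant $C$ such that $\gamma_2(\conv T)\le C\gamma_2(T)$ for every subset $T$ of a Hilbert space.
\end{exttheorem}

We say that $\gamma_\alpha$ is \emph{hull-stable} in $X$ if there is a constant $K$ such that
\begin{equation}\label{eq:stable}
\gamma_\alpha(\conv T)\le K\gamma_\alpha(T)\qquad\text{for all }T\subset X.
\end{equation}
A weaker property concerns the quantity
\[
\Gamma_\alpha(X,N)=\sup\{\gamma_\alpha(\conv T): T\subset B_X,\ |T|\le N\},
\]
where $B_X$ is the unit ball. Even when restricted to finite sets, \eqref{eq:stable} implies
\begin{equation}\label{eq:weak}
\Gamma_\alpha(X,N)\le K'(\log N)^{1/\alpha}\qquad\text{for all }N\ge2.
\end{equation}

For $1<p\le2$, a space is \emph{$p$-smooth} if its modulus of smoothness has power type $p$. Talagrand \cite[Research Problems 2.11.3 and 2.11.4]{Tal} asks whether \eqref{eq:weak}, or even \eqref{eq:stable} for finite sets, holds with $\alpha=2$ in every $2$-smooth space. He also asks whether \eqref{eq:stable} holds for finite sets with $\alpha=p'=p/(p-1)$ in every $p$-smooth space.\footnote{In \cite{Tal} these spaces are labelled by the exponent $p'$.} He notes that the answer is unknown to him for $\ell^p$ whenever $p\ne2$. As $\ell^p$ is $\min\{p,2\}$-smooth, the exponent in question for that space is
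\[
q=\max\{2,p'\},
\]
and $q$ has this meaning throughout the paper.

Our first result determines all the hull-stable functionals in $L^p$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $1\le\alpha<\infty$, and let $X$ be an infinite-dimensional $L^p$ space.
\begin{enumerate}
\item[(i)] If $p\le2$, then $\gamma_\alpha$ is hull-stable in $X$ if and only if $\alpha\ge p'$.
\item[(ii)] If $p>2$, then $\gamma_\alpha$ is hull-stable in $X$ if and only if $\alpha>2$.
\end{enumerate}
Whenever hull-stability fails, \eqref{eq:weak} fails as well.
\end{theorem}

Thus Talagrand's question for $\ell^p$, which is the endpoint $\alpha=q$, has a positive answer exactly when $p\le2$.

\subsection{The stable lift}

Let $L^p=L^p(\Omega,m)$ with $m$ $\sigma$-finite. Equip $\Omega\times(0,\infty)$ with the measure $\wt m=m\otimes p\,u^{-p-1}du$, and define the \emph{lift} of $f\in L^p$ by $\wt f(\omega,u)=uf(\omega)$. For $T\subset L^p$, write $\wt T$ for the set of lifts, and put
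\begin{equation}\label{eq:W}
W(T)=\inf\Bigl\{\gamma_2(G)+\sup_{h\in H}\|h\|_1:\ \wt T\subset G+H,\ G\subset L^2(\wt m),\ H\subset L^1(\wt m)\Bigr\}.
\end{equation}
Theorem \ref{thm:hilbert} shows that $W$ grows by at most a constant factor under convex hulls. The endpoint in part (i) of Theorem \ref{thm:main} then comes from the following description of $\gamma_{p'}$.

\begin{theorem}\label{thm:lift}
If $1<p<2$ and $0\in T\subset L^p$, then $\gamma_{p'}(T)\asymp_p W(T)$.
\end{theorem}

\subsection{Exceptional convex hulls}

The negative answers all come from a single construction. For $1<p,r<\infty$, the space $\ell^r(\ell^p)$ is $\min\{p,r,2\}$-smooth \cite[Theorem 1.f.1]{LiTz}, and for $r=p$ it is isometric to $\ell^p$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $1<p,r<\infty$ and $N\ge2$,
\[
\Gamma_q\bigl(\ell^r(\ell^p),N\bigr)\ge c\,(\log N)^{1-1/r}.
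\]
\end{theorem}

Taking $r=p>2$ disproves \eqref{eq:weak} with $\alpha=2$ in the $2$-smooth space $\ell^p$. Taking $p\le2$ and $r>p$ disproves it with $\alpha=p'$ in a $p$-smooth space. In fact, for $\alpha=2$ the inequality confines us to spaces that are very close to Hilbert spaces.

\begin{corollary}\label{cor:cotype}
If \eqref{eq:weak} holds in $X$ with $\alpha=2$, then $X$ has type $2-\varepsilon$ and cotype $2+\varepsilon$ for every $\varepsilon\in(0,1)$.
\end{corollary}

The construction behind Theorem \ref{thm:lower} resembles one of Nishry and Paquette \cite[Section 5]{NP}, in particular a lemma whose proof they attribute to Kozma. To separate the Bloch space from BMOA, they form a Gaussian polynomial out of many blocks living on different scales. The Bloch norm sees only the largest block. However, every pattern of signs is matched somewhere on the circle by all blocks simultaneously, and there the mean oscillation collects a contribution from each of them. In our setting an $\ell^r$-sum takes the place of the Bloch norm, the choice of a convex combination takes the place of the choice of a point on the circle, and the contributions are collected by the sum in \eqref{eq:gamma}.

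\subsection{Earlier work}

Covering numbers of convex hulls in spaces of type $p$ are well understood, starting from Maurey's empirical method \cite{Pis,Carl}. Carl, Kyrezi and Pajor \cite{CKP} treat the noncritical rates of decay, and our argument for $\alpha>q$ is a routine variant of these methods. At the critical rate, entropy numbers lose a logarithm under convex hulls. This was shown by Gao \cite{Gao} in Hilbert space and by Creutzig and Steinwart \cite{CS} in spaces of type $p$. Since that loss already occurs in the setting of Theorem \ref{thm:hilbert}, it does not decide Talagrand's questions. Van Handel \cite{vH1,vH2} developed geometric bounds for $\gamma_\alpha$ that go beyond covering numbers, and we use his interpolation device in Section \ref{sec:upper}. We know of no earlier answer to either question for any $\ell^p$ with $p\neq2$. The recent counterexample in \cite{HW} concerns a different convex hull problem, about canonical processes with log-convex tails.

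The measure $\wt m$ is the one underlying series representations of $p$-stable processes. Their connection with the exponent $p'$ goes back to Marcus and Pisier \cite{MaPi} and to Talagrand (see \cite{Tal}). Decompositions into a Gaussian part and an absolutely summable part, as in \eqref{eq:W}, are familiar from the Bernoulli theorem \cite{BL} and from the theory of infinitely divisible processes \cite{BM}. Neither of those theorems is needed here.

\subsection{Convex hulls of $N$ points}

In a space of type $p$, summing Maurey's estimate over all scales gives $\Gamma_{p'}(X,N)\lesssim_X(\log N)^{1+1/p'}$. We lower the exponent to $1$.

\begin{theorem}\label{thm:type}
If $X$ has type $p\in(1,2]$ with constant $\tau$, then $\Gamma_{p'}(X,N)\lesssim_p\tau\log N$ for all $N\ge2$.
\end{theorem}

Every $p$-smooth space has type $p$. Letting $r\to\infty$ in Theorem \ref{thm:lower} shows that no smaller exponent is valid for all $p$-smooth spaces. For $\ell^p$ with $p\le2$, Theorems \ref{thm:main} and \ref{thm:lower} give $\Gamma_q(\ell^p,N)\asymp_p(\log N)^{1-1/p}$. The same exponent turns out to be correct for $p>2$.

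\begin{theorem}\label{thm:rate}
For $2<p<\infty$ and $N\ge3$,
\[
(\log N)^{1-1/p}\lesssim\Gamma_2(\ell^p,N)\lesssim_p(\log N)^{1-1/p}(\log\log N)^{1/2-1/p}.
\]
\end{theorem}

We do not know whether the factor involving $\log\log N$ can be removed, or whether hull-stability of $\gamma_2$ characterizes Hilbert spaces up to isomorphism. Our proofs take Theorem \ref{thm:hilbert} as an input, so they do not supply the geometric proof of it that is also requested in \cite{Tal}.

\subsection*{Organization}

Section \ref{sec:prelim} collects elementary facts on chaining and type. Section \ref{sec:lift} studies the lift and proves Theorem \ref{thm:lift}. Section \ref{sec:upper} treats the case $\alpha>q$, and proves Theorem \ref{thm:type} and the upper bound in Theorem \ref{thm:rate}. Section \ref{sec:exceptional} contains the examples and completes the proof of Theorem \ref{thm:main}.

\subsection*{Notation}

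We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\asymp B$ if the reverse inequality also holds. Subscripts list the parameters on which $C$ may depend. The functional $\gamma_\alpha(S)$ always refers to the norm of the space in which $S$ is given.

\section{Preliminaries}\label{sec:prelim}

The functional $\gamma_\alpha$ is monotone, homogeneous and translation invariant, and $\diam T\le2\gamma_\alpha(T)$. Requiring $C_n\subset T$ in \eqref{eq:gamma} at most doubles the infimum, so the choice of ambient space matters only up to a factor $2$. If $T\subset B_X$ and $|T|\le N$ with $N\ge2$, then
\begin{equation}\label{eq:finite}
\gamma_\alpha(T)\lesssim_\alpha(\log N)^{1/\alpha}.
\end{equation}
To see this, take $C_n=T$ if $n\ge1$ and $2^{2^n}\ge N$, and $C_n=\{0\}$ otherwise.

Suppose that $0\in T$ and $\gamma_\alpha(T)<\infty$. Take a nearly optimal admissible sequence, replace $C_0$ by $\{0\}$, and let $\pi_nt$ be a point of $C_n$ nearest to $t$. The \emph{links} $f_n(t)=\pi_nt-\pi_{n-1}t$ then satisfy
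\begin{equation}\label{eq:links}
t=\sum_{n\ge1}f_n(t),\qquad\sum_{n\ge1}2^{n/\alpha}\|f_n(t)\|\lesssim\gamma_\alpha(T)\qquad\text{for all }t\in T.
\end{equation}

We will build admissible sequences by attaching labels to points.

\begin{lemma}\label{lem:labels}
For each $n\ge0$, let $\ell_n$ be a function on $S\subset X$ with at most $2^{2^{n+1}}$ values, and let $\ell_0$ be constant. Suppose that $\delta_n:S\to[0,\infty)$ satisfies $\|x-y\|\le\delta_n(x)+\delta_n(y)$ whenever $\ell_n(x)=\ell_n(y)$. Then
\[
\gamma_\alpha(S)\le6\sup_{x\in S}\sum_{n\ge0}2^{n/\alpha}\delta_n(x).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. From each level set of $\ell_n$ choose a point at which $\delta_n$ is within $\varepsilon4^{-n}$ of its infimum on that set. Let $C_{n+1}$ consist of these points, and let $C_0=C_1$. The sequence is admissible, and $d(x,C_{n+1})\le2\delta_n(x)+\varepsilon4^{-n}$. Insert this in \eqref{eq:gamma} and let $\varepsilon\to0$.
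\end{proof}

\subsection*{Type}

The space $X$ has \emph{type} $p\in(1,2]$ with constant $\tau\ge1$ if
\[
\E\Bigl\|\sum_i\epsilon_ix_i\Bigr\|^p\le\tau^p\sum_i\|x_i\|^p
\]
for all finite sequences $(x_i)$, where the $\epsilon_i$ are independent random signs. The space $L^p$ has type $\min\{p,2\}$. By Khintchine's inequality, $L^s$ has type $2$ with constant $\sqrt s$ for $2\le s<\infty$. Symmetrization gives Maurey's estimate: if $Y_1,\dots,Y_M$ are i.i.d.\ with values in a finite subset of $B_X$, then
\begin{equation}\label{eq:maurey}
\E\Bigl\|\frac1M\sum_{j=1}^MY_j-\E Y_1\Bigr\|\le2\tau M^{-1/p'}.
\end{equation}

The next theorem is used only for Corollary \ref{cor:cotype}.

\begin{exttheorem}[Maurey and Pisier \cite{MauPi}]\label{thm:MP}
Let $X$ be infinite-dimensional. Let $p_X$ be the supremum of its types and $q_X\le\infty$ the infimum of its cotypes. Then $\ell^p$ is finitely representable in $X$ for every $p\in[p_X,2]\cup\{q_X\}$.
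\end{exttheorem}

\section{The stable lift}\label{sec:lift}

Let $1<p<\infty$. The lift is linear, and integrating first in $u$ shows that
\begin{equation}\label{eq:dist}
\wt m\{|\wt f|>a\}=a^{-p}\|f\|_p^p\qquad\text{for every }a>0.
\end{equation}
So $\|f\|_p$ can be read off from a single level set of $\wt f$, at any height we like. For $1\le r<p<s<\infty$, it follows from \eqref{eq:dist} that
\begin{equation}\label{eq:trunc}
\int_{|\wt f|>a}|\wt f|^r\,d\wt m=\frac{p\,a^{r-p}}{p-r}\|f\|_p^p,
\qquad
\int_{|\wt f|\le a}|\wt f|^s\,d\wt m=\frac{p\,a^{s-p}}{s-p}\|f\|_p^p.
\end{equation}

For the rest of this section $1<p<2$, so that $q=p'$. Theorem \ref{thm:lift} is the combination of the next two lemmas.

\begin{lemma}\label{lem:Wupper}
If $0\in T\subset L^p$, then $W(T)\lesssim_p\gamma_q(T)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_q(T)<\infty$. Fix $t\in T$ and let $f_n=f_n(t)$ be the links from \eqref{eq:links} with $\alpha=q$. Put
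\[
g_n=\wt f_n\,\one\bigl\{|\wt f_n|\le2^{-n/p}\|f_n\|_p\bigr\},\qquad h_n=\wt f_n-g_n.
\]
By \eqref{eq:trunc} with $r=1$ and $s=2$,
\[
2^{n/2}\|g_n\|_2=\sqrt{\frac p{2-p}}\;2^{n/q}\|f_n\|_p,\qquad\|h_n\|_1=\frac p{p-1}\,2^{n/q}\|f_n\|_p.
\]
Hence $g_t=\sum_ng_n$ converges in $L^2$, and $h_t=\sum_nh_n$ converges in $L^1$ with $\|h_t\|_1\lesssim_p\gamma_q(T)$. By \eqref{eq:dist}, the lift of $\pi_nt$ tends to $\wt t$ in measure. Therefore $\wt t=g_t+h_t$.

The partial sum $\sum_{1\le k<n}g_k$ is determined by $\pi_1t,\dots,\pi_{n-1}t$. As $t$ varies it takes at most $2^{2^n}$ values, and only the value $0$ when $n\le1$. These sets of values form an admissible sequence in $L^2$. For $G=\{g_t:t\in T\}$ we obtain
\[
\gamma_2(G)\le\sup_{t\in T}\sum_{n\ge0}2^{n/2}\sum_{k\ge\max\{n,1\}}\|g_k\|_2\le4\sup_{t\in T}\sum_{k\ge1}2^{k/2}\|g_k\|_2\lesssim_p\gamma_q(T).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Wlower}
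For every $S\subset L^p$ we have $\gamma_q(S)\lesssim W(S)$.
\end{lemma}

\begin{proof}
By homogeneity it is enough to show that $W(S)<1$ implies $\gamma_q(S)\lesssim1$. Choose an admissible sequence $(C_n)$ in $L^2(\wt m)$ and, for each $x\in S$, a decomposition $\wt x=g_x+h_x$ such that
\begin{equation}\label{eq:decomp}
\sum_{n\ge0}2^{n/2}d(g_x,C_n)\le1,\qquad\|h_x\|_1\le1.
\end{equation}
We apply \eqref{eq:dist} at a height depending on both the point and the scale. Let $a_n(x)$ be the smallest $a\in\{2^{-j}:0\le j\le2n\}$ for which
\begin{equation}\label{eq:height}
d(g_x,C_n)\le2^{n/2}a\qquad\text{and}\qquad\wt m\{|h_x|>a\}\le2^n.
\end{equation}
It exists, because $a=1$ qualifies by \eqref{eq:decomp}. Let the label $\ell_n(x)$ consist of $a_n(x)$ and a point of $C_n$ nearest to $g_x$. There are at most $(2n+1)2^{2^n}\le2^{2^{n+1}}$ labels, and $\ell_0$ is constant.

Suppose that $\ell_n(x)=\ell_n(y)$, and write $a=a_n(x)$. Then $\|g_x-g_y\|_2\le2\cdot2^{n/2}a$. Chebyshev's inequality and \eqref{eq:height} give
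\[
\wt m\{|\wt x-\wt y|>3a\}\le\wt m\{|g_x-g_y|>a\}+\wt m\{|h_x|>a\}+\wt m\{|h_y|>a\}\le6\cdot2^n.
\]
By \eqref{eq:dist}, $\|x-y\|_p\le18\cdot2^{n/p}a$. So Lemma \ref{lem:labels} applies with $\delta_n=9\cdot2^{n/p}a_n$, and since $1/p+1/q=1$,
\begin{equation}\label{eq:sumheights}
\gamma_q(S)\le54\sup_{x\in S}\sum_{n\ge0}2^na_n(x).
\end{equation}

Fix $x$ and abbreviate $a_n=a_n(x)$. By minimality, each $n$ satisfies at least one of
\[
a_n=4^{-n},\qquad d(g_x,C_n)>2^{n/2}a_n/2,\qquad\wt m\{|h_x|>a_n/2\}>2^n.
\]
Indices of the first kind contribute at most $2$ to the sum in \eqref{eq:sumheights}. By \eqref{eq:decomp}, so do those of the second kind. Among the indices of the third kind with a given value $a_n=a$, the numbers $2^n$ add up to at most $2\wt m\{|h_x|>a/2\}$. The third kind therefore contributes at most
\[
4\sum_{j\in\mathbb Z}2^j\,\wt m\{|h_x|>2^j\}\le8\|h_x\|_1\le8.
\]
Thus the sum in \eqref{eq:sumheights} is at most $12$.
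\end{proof}

\begin{corollary}\label{cor:endpoint}
For $1<p\le2$, the functional $\gamma_{p'}$ is hull-stable in $L^p$.
\end{corollary}

\begin{proof}
For $p=2$ this is Theorem \ref{thm:hilbert}, so let $p<2$. A set with $\gamma_q(T)<\infty$ is separable, so there is no loss in assuming that $m$ is $\sigma$-finite. Translate $T$ so that it contains $0$. If $\wt T\subset G+H$, then by linearity the lift of $\conv T$ lies in $\conv G+\conv H$. Theorem \ref{thm:hilbert} and the convexity of the $L^1$ norm give $W(\conv T)\lesssim W(T)$. By the two lemmas,
\[
\gamma_q(\conv T)\lesssim W(\conv T)\lesssim W(T)\lesssim_p\gamma_q(T).\qedhere
\]
\end{proof}

\section{Upper bounds in spaces of type $p$}\label{sec:upper}

In the first two subsections, $X$ has type $p\in(1,2]$ with constant $\tau$, and $q=p'$.

\subsection{Above the critical exponent}

\begin{proposition}\label{prop:super}
If $q<\alpha<\infty$, then $\gamma_\alpha$ is hull-stable in $X$.
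\end{proposition}

\begin{proof}
By \eqref{eq:links}, it suffices to bound $\gamma_\alpha(\conv T)$ by a constant when $0\in T$ and $\sum_n2^{n/\alpha}\|f_n(t)\|\le1$ for all $t\in T$. Let $A_n$ consist of $0$ and of the nonzero links $f_n(t)$, rescaled to have norm $2^{-n/\alpha}$. Then $|A_n|\le2^{2^{n+1}}$, and every $x\in\conv T$ can be written as
\[
x=\sum_{n\ge1}w_ny_n,\qquad w_n\ge0,\quad\sum_nw_n\le1,\quad y_n\in\conv A_n.
\]

Fix $\kappa$ with $q/\alpha<\kappa<1$. For $1\le n\le k$, estimate \eqref{eq:maurey} provides an average $y_{n,k}$ of $\lceil2^{\kappa(k-n)}\rceil$ elements of $A_n$ with
\[
\|y_n-y_{n,k}\|\le2\tau\,2^{-n/\alpha}2^{-\kappa(k-n)/q}.
\]
Round $w_n$ down to a multiple $w_{n,k}$ of $4^{-k}$, and put $x_k=\sum_{n\le k}w_{n,k}y_{n,k}$. The binary logarithm of the number of possible values of $x_k$ is at most
\[
\sum_{n=1}^k\bigl(2k+1+2^{n+1}\lceil2^{\kappa(k-n)}\rceil\bigr)\le2^{k+k_0},
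\]
where the integer $k_0\ge0$ depends only on $\kappa$. Moreover,
\[
2^{k/\alpha}\|x-x_k\|\le k2^{-k}+2\tau\sum_{n\le k}w_n2^{-(k-n)(\kappa/q-1/\alpha)}+\sum_{n>k}w_n2^{-(n-k)/\alpha}.
\]
The sum of the right side over $k\ge1$ is bounded in terms of $\tau$, $q$ and $\alpha$. Use the possible values of $x_k$ as the set of index $k+k_0$ in an admissible sequence, and use $\{0\}$ for the indices up to $k_0$. Since $\|x\|\le1$, the claim follows.
\end{proof}

\subsection{At the critical exponent}

Let $T=\{t_1,\dots,t_N\}\subset B_X$, with repetitions allowed. For probability vectors $\mu,\nu$ on $\{1,\dots,N\}$, write
\[
\bar\mu=\sum_i\mu_it_i,\qquad H(\mu|\nu)=\sum_i\mu_i\log\frac{\mu_i}{\nu_i},\qquad\Ent(\mu)=\sum_i\mu_i\log(N\mu_i),
\]
so that $0\le\Ent\le\log N$. Maurey's method pays for the full entropy $\log N$ on every scale. We will spread this cost over the scales. (An entropy potential is also used to save logarithms in the restricted isometry estimates of \cite{BIK}.) The first step is a local form of Maurey's bound, modelled on the change of measure proof of the dual Sudakov inequality \cite[Section 3.3]{LeTa}.

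\begin{lemma}\label{lem:packing}
Let $0<\varepsilon\le2$. Suppose that $H(\mu^l|\nu)\le\Delta$ for $l=1,\dots,L$, and that the barycenters $\bar\mu^l$ are at mutual distances greater than $\varepsilon$. Then
\[
\log L\le4(8\tau/\varepsilon)^q\Delta+\log4.
\]
\end{lemma}

\begin{proof}
Let $M=\lceil(8\tau/\varepsilon)^q\rceil\le2(8\tau/\varepsilon)^q$. Let $E_l$ be the set of sequences $(i_1,\dots,i_M)$ for which $\frac1M\sum_jt_{i_j}$ is within $\varepsilon/2$ of $\bar\mu^l$. These sets are disjoint. By \eqref{eq:maurey} and Markov's inequality, $(\mu^l)^{\otimes M}(E_l)\ge1/2$. The data processing inequality for relative entropy gives
\[
M\Delta\ge H\bigl((\mu^l)^{\otimes M}\big|\nu^{\otimes M}\bigr)\ge\frac12\log\frac1{\nu^{\otimes M}(E_l)}-\log2.
\]
Hence $\nu^{\otimes M}(E_l)\ge\frac14e^{-2M\Delta}$ for each $l$, and these probabilities sum to at most $1$.
\end{proof}

Following the interpolation method of \cite{vH1}, for $x\in\conv T$ and $\beta>0$ we consider
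\begin{equation}\label{eq:K}
K(\beta,x)=\min_\mu\bigl\{\Ent(\mu)+\beta\|x-\bar\mu\|\bigr\}\in[0,\log N].
\end{equation}
Let $S_\beta$ be the set of barycenters of minimizers, as $x$ ranges over $\conv T$. The covering numbers of this set admit a bound that does not involve $N$.

\begin{lemma}\label{lem:gibbs}
There is a constant $A_p$ such that, for every $\beta>0$, the set $S_\beta$ is covered by at most $\exp(A_p(\tau\beta)^q)$ closed balls of radius $1/\beta$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be minimizers in \eqref{eq:K}, possibly for different points $x$. Both have full support, because $v\log v$ has slope $-\infty$ at $0$ while the second term in \eqref{eq:K} is Lipschitz. Moving from $\nu$ towards $\mu$ cannot decrease the expression that $\nu$ minimizes, so
\[
\sum_i(\mu_i-\nu_i)\log\nu_i\ge-\beta\|\bar\mu-\bar\nu\|.
\]
Adding the same inequality with $\mu$ and $\nu$ exchanged, we get
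\begin{equation}\label{eq:sym}
H(\mu|\nu)+H(\nu|\mu)\le2\beta\|\bar\mu-\bar\nu\|.
\end{equation}

Let $\mathcal N(\varepsilon)$ be the least number of closed $\varepsilon$-balls with centers in $S_\beta$ that cover $S_\beta$. It equals $1$ for $\varepsilon\ge2$. If $\bar\mu$ lies within $2\varepsilon$ of a center $\bar\nu$, then $H(\mu|\nu)\le4\beta\varepsilon$ by \eqref{eq:sym}. Apply Lemma \ref{lem:packing} to a maximal $\varepsilon$-separated subset of the part of $S_\beta$ in each such ball. For $\varepsilon<2$ this gives
\[
\log\mathcal N(\varepsilon)-\log\mathcal N(2\varepsilon)\le16(8\tau)^q\beta\varepsilon^{1-q}+\log4\lesssim_p\tau^q\beta\varepsilon^{1-q}+\varepsilon^{-q}.
\]
Now sum over the values $\varepsilon=2^j/\beta<2$ with $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
Put $\beta_n=c_p2^{n/q}/\tau$ for $n\ge-1$, where $c_p>0$ satisfies $A_pc_p^q<\log2$. Let $n_0=\lceil2\log_2N\rceil$. For $0\le n\le n_0$, let $C_n$ be the set of centers given by Lemma \ref{lem:gibbs} for $\beta=\beta_n$. Then $|C_n|<2^{2^n}$, and in particular $|C_0|=1$.

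Fix $x\in\conv T$, and let $\mu^n$ be a minimizer for $K(\beta_n,x)$. Testing $K(\beta_{n-1},x)$ with $\mu^n$ shows that
\[
(\beta_n-\beta_{n-1})\|x-\bar\mu^n\|\le K(\beta_n,x)-K(\beta_{n-1},x).
\]
The right side telescopes, so $\sum_{n\ge0}\beta_n\|x-\bar\mu^n\|\lesssim_p\log N$. Since $d(x,C_n)\le\|x-\bar\mu^n\|+1/\beta_n$,
\[
\sum_{n=0}^{n_0}2^{n/q}d(x,C_n)\lesssim_p\tau(\log N+n_0+1)\lesssim\tau\log N.
\]

For $n>n_0$ we have $N\le2^{n/2}$. By the volumetric bound, the unit ball of the span of $T$ has a net $C_n$ with at most $2^{2^n}$ points and radius $3\cdot2^{-2^n/N}\le3\cdot2^{-2^{n/2}}$. These indices contribute at most an absolute constant.
\end{proof}

\subsection{The rate in $L^p$ for $p>2$}

The lift lets us interpolate between Theorem \ref{thm:hilbert} and Theorem \ref{thm:type}.

\begin{lemma}\label{lem:interp}
Let $2<p<s<\infty$, and define $\theta$ by $\frac1p=\frac{1-\theta}2+\frac\theta s$. If $f\in L^p$ and $\wt f=g+h$ with $g\in L^2(\wt m)$ and $h\in L^s(\wt m)$, then for all $A,B>0$,
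\[
\|f\|_p\le4A^{1-\theta}B^\theta\Bigl(\frac{\|g\|_2}A+\frac{\|h\|_s}B\Bigr).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that the last factor equals $1$, so that $\|g\|_2\le A$ and $\|h\|_s\le B$. Choose $a,v>0$ with $A=av^{1/2}$ and $B=av^{1/s}$. By Chebyshev's inequality, $\wt m\{|\wt f|>2a\}\le2v$. Hence \eqref{eq:dist} gives $\|f\|_p\le4av^{1/p}=4A^{1-\theta}B^\theta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rate}]
Let $T$ consist of at most $N$ points of the unit ball of $L^p$, and put $s=2p+\log\log N$. For $t\in T$ write $\wt t=g_t+h_t$, where $g_t=\wt t\,\one\{|\wt t|>1\}$. By \eqref{eq:trunc}, $\|g_t\|_2\lesssim_p1$ and $\|h_t\|_s\le1$. Let
\[
G=\conv\{g_t:t\in T\}\subset L^2(\wt m),\qquad H=\conv\{h_t:t\in T\}\subset L^s(\wt m).
\]
Apply Theorem \ref{thm:hilbert} and \eqref{eq:finite} to $G$, and apply Theorem \ref{thm:type} with type $2$ and $\tau=\sqrt s$ to $H$. We obtain admissible sequences $(C_n)$ and $(C_n')$ whose sums in \eqref{eq:gamma}, with $\alpha=2$, are bounded on $G$ and $H$ respectively by numbers
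\[
A\asymp_p\sqrt{\log N}\qquad\text{and}\qquad B\asymp\sqrt s\,\log N.
\]

For each $x\in\conv T$ fix a decomposition $\wt x=g_x+h_x$ with $g_x\in G$ and $h_x\in H$. Label $x$ by a point of $C_n$ nearest to $g_x$ together with a point of $C_n'$ nearest to $h_x$. By Lemma \ref{lem:interp}, the hypothesis of Lemma \ref{lem:labels} holds with
\[
\delta_n(x)=4A^{1-\theta}B^\theta\Bigl(\frac{d(g_x,C_n)}A+\frac{d(h_x,C_n')}B\Bigr).
\]
Therefore
\[
\gamma_2(\conv T)\le48A^{1-\theta}B^\theta\lesssim_p\sqrt{\log N}\,(s\log N)^{\theta/2}.
\]
Here $\theta=(1-2/p)/(1-2/s)\le1-2/p+4/s$. Our choice of $s$ gives $(s\log N)^{2/s}\lesssim1$ and $s\lesssim_p\log\log N$, which yields the stated bound.
\end{proof}

\section{Exceptional convex hulls}\label{sec:exceptional}

In this section $X=\ell^r(\ell^p)$ with $1<p,r<\infty$, and $J\ge1$ is an integer. For $1\le n\le J$, let $I_n$ be a set of
\[
D_n=2^{n+4}+1
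\]
coordinates in the $n$-th copy of $\ell^p$. We call $I_n$ the $n$-th \emph{block}. A \emph{pattern} is a choice of signs $\eta=(\eta_i)$ indexed by $I_1\cup\dots\cup I_J$. We will find a small set whose convex hull matches every pattern in all the blocks at once.

\begin{lemma}\label{lem:align}
There is a set $T_J\subset X$ with the following properties.
\begin{enumerate}
\item[(i)] $|T_J|\le2^{5J+24}$.
\item[(ii)] $\|t\|=J^{1/r}$ for every $t\in T_J$.
\item[(iii)] For every pattern $\eta$ there is a point $x(\eta)\in\conv T_J$ such that
\[
\eta_i\,x_i(\eta)\ge\tfrac18D_n^{-1/p-1/q}\qquad\text{for all }1\le n\le J\text{ and }i\in I_n.
\]
\end{enumerate}
\end{lemma}

We postpone the proof and first show that the contributions of the blocks add up.

\begin{proposition}\label{prop:add}
For every $\alpha\ge1$,
\[
\gamma_\alpha(\conv T_J)\gtrsim\sum_{n=1}^J2^{n(1/\alpha-1/q)}.
\]
In particular, $\gamma_q(\conv T_J)\gtrsim J$.
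\end{proposition}

\begin{proof}
Let $(C_n)$ be admissible, and let $\eta$ be a uniformly random pattern. Fix $1\le n\le J$ and $c\in C_n$. The events $\{\eta_ic_i\le0\}$, $i\in I_n$, are independent and have probability at least $1/2$. By Hoeffding's inequality, at least $D_n/4$ of them occur, except with probability $e^{-D_n/8}$. In each such coordinate, property (iii) gives $|x_i(\eta)-c_i|\ge\frac18D_n^{-1/p-1/q}$. Outside the exceptional event we therefore have
\[
\|x(\eta)-c\|\ge\tfrac18D_n^{-1/p-1/q}(D_n/4)^{1/p}\ge\tfrac1{32}D_n^{-1/q}.
\]
Since $|C_n|e^{-D_n/8}\le2^{2^n}e^{-2^{n+1}}\le1/2$, a union bound shows that
\[
\E\,d(x(\eta),C_n)\ge\tfrac1{64}D_n^{-1/q}\gtrsim2^{-n/q}.
\]
Multiply by $2^{n/\alpha}$ and sum over $n$. The supremum over $\conv T_J$ in \eqref{eq:gamma} is at least the average over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $N\ge2^{29}$, take $J=\lfloor(\log_2N-24)/5\rfloor$ and $T=J^{-1/r}T_J$. This set has at most $N$ points and lies in the unit ball, and $\gamma_q(\conv T)\gtrsim J^{1-1/r}$. For smaller $N$, two opposite unit vectors suffice. The case $r=p>2$ is the lower bound in Theorem \ref{thm:rate}.
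\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hull-stability holds for $\alpha>q$ by Proposition \ref{prop:super}, since $L^p$ has type $\min\{p,2\}$. For $\alpha=q$ and $p\le2$ it holds by Corollary \ref{cor:endpoint}.

For the remaining cases, recall that $X$ contains $\ell^p$ isometrically, and take $r=p$. If \eqref{eq:weak} held, then (i) and (ii) would give
\[
\gamma_\alpha(\conv T_J)=O(J^{1/p+1/\alpha})\qquad\text{as }J\to\infty.
\]
If $\alpha<q$, Proposition \ref{prop:add} shows that the left side grows exponentially in $J$. If $\alpha=2<p$, it shows that the left side is at least of order $J$, while $1/p+1/2<1$. So \eqref{eq:weak} fails in both cases, and by \eqref{eq:finite} so does \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cotype}]
Suppose that the conclusion fails. By Theorem \ref{thm:MP}, $\ell^p$ is finitely representable in $X$ for some $p\in(1,\infty)$ with $p\ne2$. (If $q_X=\infty$, then every Banach space is finitely representable in $X$.) By Theorem \ref{thm:main}, inequality \eqref{eq:weak} with $\alpha=2$ fails in $\ell^p$. The sets witnessing this are finite, so their spans embed in $X$ with distortion at most $2$. Hence the inequality fails in $X$.
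\end{proof}

\subsection*{Proof of Lemma \ref{lem:align}}

In \cite{NP} the signs are matched using Kronecker's theorem. Here the number of points has to be controlled, so we sample at random and only ask each block to correlate positively with the pattern. This costs one factor of $2$ per block. For $p\ge2$ the conclusion is closely related to the inclusions for random sign polytopes in \cite{LPRT}.

\subsubsection*{Construction of $T_J$}

Let $Z$ be a random vector supported on $I_1\cup\dots\cup I_J$ whose blocks are independent and distributed as follows.
\begin{itemize}
\item If $p\ge2$, the coordinates in $I_n$ are independent and uniform on $\{\pm D_n^{-1/p}\}$.
\item If $p<2$, the $n$-th block is uniform on the signed basis vectors $\{\pm e_i:i\in I_n\}$.
\end{itemize}
Each block has $\ell^p$ norm $1$, so $\|Z\|=J^{1/r}$. Let $N=2^{5J+24}$, and let $T_J$ consist of independent copies $Z^1,\dots,Z^N$ of $Z$. Properties (i) and (ii) always hold. We show that (iii) holds with positive probability.

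\subsubsection*{Matching one pattern}

Say that $z$ is \emph{aligned} with $\eta$ if $\sum_{i\in I_n}\eta_iz_i>0$ for every $n\le J$, and let $A_\eta$ be the set of such $z$. The sums $\Sigma_n=\sum_{i\in I_n}\eta_iZ_i$ are independent and symmetric. None of them can vanish, since each has an odd number of nonzero terms, all of the same modulus. Hence $\mathbb P(Z\in A_\eta)=2^{-J}$.

The variables $\eta_iZ_i$ within a block are exchangeable. So for $i\in I_n$,
\[
\E\bigl[\eta_iZ_i\one\{Z\in A_\eta\}\bigr]=2^{-J}\kappa_n,\qquad\text{where}\quad\kappa_n=\frac{\E|\Sigma_n|}{D_n}.
\]
If $p\ge2$, Khintchine's inequality gives $\E|\Sigma_n|\ge\frac12D_n^{1/2-1/p}$. If $p<2$, then $|\Sigma_n|=1$. Put $D=\sum_nD_n\le2^{J+6}$. As $1/p+1/q\le1$, in both cases
\begin{equation}\label{eq:kappa}
\kappa_n\ge\tfrac12D_n^{-1/p-1/q}\ge\frac1{2D}\ge2^{-J-7}.
\end{equation}

\subsubsection*{Matching all patterns}

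For each pattern $\eta$, each $n\le J$ and each $i\in I_n$, consider the inequalities
\begin{equation}\label{eq:empirical}
\frac1N\sum_{l=1}^N\one\{Z^l\in A_\eta\}\le2^{1-J},\qquad\frac1N\sum_{l=1}^N\eta_iZ_i^l\,\one\{Z^l\in A_\eta\}\ge2^{-J-1}\kappa_n.
\end{equation}
The summands lie in $[-1,1]$. By \eqref{eq:kappa}, an inequality in \eqref{eq:empirical} can fail only if the average deviates from its mean, in a specified direction, by more than $\delta=2^{-2J-8}$. Hoeffding's inequality bounds the probability of this by
\[
e^{-N\delta^2/2}=e^{-2^{J+7}}\le e^{-2D}.
\]
There are $2^D(D+1)\le4^D<e^{2D}$ inequalities in total. Hence some realization satisfies all of them, and we fix one.

By the second inequality in \eqref{eq:empirical}, at least one $Z^l$ is aligned with any given $\eta$. Let $x(\eta)\in\conv T_J$ be the average of the aligned $Z^l$. Dividing the second inequality by the first gives $\eta_ix_i(\eta)\ge\kappa_n/4$ for $i\in I_n$. Together with \eqref{eq:kappa}, this is (iii). \qed

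\end{document}
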